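# Hilbert Bases of Semialgebraic Cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all closed, pointed, semialgebraic convex cones whose semigroup of lattice points is finitely generated up to symmetry. They are direct sums of rational polyhedral cones, rational symmetric cones and certain explicitly described polyhedral cones over real quadratic fields. This yields a converse to Ash's reduction theory and disproves a conjecture of Blekherman, De Loera, Xu and Zhang.

## 1 Introduction

By a classical lemma of P. Gordan, the lattice points of a rational polyhedral cone form a finitely generated semigroup. For other cones the minimal generating set, the *Hilbert basis*, is infinite, but it may still be finite up to symmetry. The first example comes from G. F. Voronoi's theory of perfect forms [Vo], which covers all integral positive semidefinite matrices by the $\mathrm{GL}_n(\mathbb Z)$-translates of finitely many rational polyhedral cones.

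M. Koecher [Ko] and J. Opgenorth [Op] carried perfect forms over to more general cones. A. Ash [AMRT] proved that Voronoi's finiteness theorem holds for every rational symmetric cone, and E. Looijenga [Lo] studied the general class of cones with such a reduction theory, the cones of *polyhedral type*.

Motivated by integer optimization, J. De Loera, B. Marsters, L. Xu and S. Zhang [DMXZ] asked which convex cones have a Hilbert basis that is finite up to symmetry, and called such cones *$(R,G)$-finitely generated*. They treated the semidefinite cones and the standard Lorentz cones of dimension at most 10.

We answer this question for all semialgebraic cones (Theorem 3.10). Such a cone, if indecomposable over $\mathbb Q$, is finitely generated up to symmetry exactly when it is

- rational polyhedral,
- rational symmetric, or
- polyhedral over a real quadratic field and subject to two conditions on its faces.

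We also give the exact criterion for direct sums. It follows that a semialgebraic cone is of polyhedral type only if it is the direct sum of a rational polyhedral cone and one of the cones covered by Ash's theorem (Corollary 3.11).

The closest earlier work is by G. Blekherman, De Loera, Xu and Zhang [BDXZ]. They settled plane cones and three-dimensional polyhedral cones. They also excluded several families, among them most cones bounded by a smooth hypersurface of degree at least 3, by showing that the symmetry group is finite. For simplicial cones they gave a sufficient condition and conjectured that it is necessary. The third family above contains a counterexample in dimension 4 (Example 4.1). Cones with a cocompact group of symmetries have a classical structure theory, due to J. Vey [Ve] and Y. Benoist [Be]. Our hypothesis does not provide a fundamental domain of any kind.

Section 2 collects the tools from reduction theory and proves a non-divergence lemma. Section 3 contains the classification, whose central step is a walk through perfect points in the manner of Voronoi. Section 4 gives the counterexample and applies the result to some familiar cones.

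**Notation.** Let $V$ be a finite-dimensional $\mathbb Q$-vector space and $L\subset V$ a full lattice. A *cone* $C\subset V_{\mathbb R}$ is closed and convex, has non-empty interior and contains no line. Only polyhedral subcones are allowed to have smaller dimension. We write $C^*$ for the dual cone and $x\le x'$ for $x'-x\in C$.

We put $S:=C\cap L$. The Hilbert basis $H$ consists of the non-zero elements of $S$ that are not sums of two non-zero elements. With
$$\operatorname{Aut}(C,L):=\operatorname{Aut}(C)\cap\mathrm{GL}(L),$$
we call $C$ *finitely generated up to symmetry* if $H/\operatorname{Aut}(C,L)$ is finite.

We call $C$ *indecomposable* if it is not a direct sum of two cones in complementary non-zero rational subspaces. It is *rational symmetric* if $V$ has the structure of a Jordan algebra such that $V_{\mathbb R}$ is Euclidean with cone of squares $C$ (see [FK]). The symbols $\ll$ and $\asymp$ denote inequality and equality up to positive constant factors.

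## 2 Preliminaries

The group $\operatorname{Aut}(C)$ acts properly on $\operatorname{int}C$. The characteristic function
$$\varphi(x)=\int_{C^*}e^{-y(x)}\,dy$$
is decreasing for $\le$, homogeneous of degree $-\dim V$ and invariant under automorphisms of determinant $\pm1$. It tends to $\infty$ at $\partial C$ [FK, Ch. I].

**Theorem 2.1** (Looijenga [Lo, Prop.-Def. 4.1]). *For $\Gamma\le\operatorname{Aut}(C,L)$ the following are equivalent.*

1. *There is a rational polyhedral cone $\Pi\subset C$ with $\operatorname{int}C\subset\Gamma\Pi$.*
2. *$\Gamma$ has finitely many orbits on the extreme points of $\operatorname{conv}(L\cap\operatorname{int}C)$.*

*In this case $\Gamma\Pi$ contains all rational points of $C$.*

If these conditions hold for $\operatorname{Aut}(C,L)$, then $C$ is of *polyhedral type*. Ash's theorem [AMRT, Ch. II] says that rational symmetric cones are of polyhedral type.

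**Lemma 2.2.** *Let $\xi$ span an extreme ray of $C$. Suppose that $g_nx_n\to\xi$, where $g_n\in\operatorname{Aut}(C)$ and the $x_n$ lie in a compact subset of $\operatorname{int}C$. Then a subsequence of $(g_n)$ converges to a linear map of rank one sending $\operatorname{int}C$ onto $\mathbb R_{>0}\xi$.*

*Proof.* For each $x\in\operatorname{int}C$ there is an $N$ with $x_n/N\le x\le Nx_n$ for all $n$. So $(g_nx)$ is bounded, and its limit points lie between $\xi/N$ and $N\xi$. They are therefore positive multiples of $\xi$. ∎

From now on $C$ is semialgebraic. Let $\mathbf G$ be the identity component of the Zariski closure of $\operatorname{Aut}(C,L)$, and put
$$G:=\mathbf G(\mathbb R)^0,\qquad G_{\mathbb Q}:=G\cap\mathbf G(\mathbb Q),\qquad \Gamma:=G\cap\mathrm{GL}(L).$$
The semialgebraic group $\operatorname{Aut}(C)$ is open in the real points of its Zariski closure, so $G$ preserves $C$. Hence $\Gamma$ has finite index in $\operatorname{Aut}(C,L)$ and is Zariski dense in $\mathbf G$. Being arithmetic, $\Gamma$ is finitely generated, so our notion of finite generation agrees with that of [DMXZ].

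A *module* is a representation of $\mathbf G$ defined over $\mathbb Q$. Since $\Gamma$ preserves a lattice in every module, $G$ acts on every module with determinant 1.

**Theorem 2.3** (Kleinbock–Margulis [KM, Prop. 3.2, Thm. 5.2]). *Let $\mathfrak B\subset\mathbb R^p$ be a closed ball. Let $h:3^d\mathfrak B\to\mathrm{GL}_d(\mathbb R)$ be a polynomial map divided by a polynomial $q$ that has no zero on $3^d\mathfrak B$. Suppose that*
$$\max_{s\in\mathfrak B}\operatorname{covol}(h(s)\Delta)\ge1$$
*for every primitive sublattice $\Delta\subset\mathbb Z^d$. Then the proportion of $s\in\mathfrak B$ for which $h(s)\mathbb Z^d$ has a non-zero vector shorter than $\eta$ is at most $c\eta^\alpha$. Here $c,\alpha>0$ depend only on $d$, $\mathfrak B$, $q$ and the degree of the map.*

The next lemma combines this with the canonical polygon of a lattice [Gr]. Similar arguments are used in [Zh].

**Lemma 2.4.** *Let $Z_1,\dots,Z_t$ be modules with full lattices $M_i$. There is a $c>0$ such that, for any Euclidean norms on the spaces $Z_{i,\mathbb R}$, some $g\in G$ satisfies*
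$$|gz|\ge c\,\operatorname{covol}(M_i)^{1/\dim Z_i}$$
*for all $i$ and all $z\in M_i$ that generate the module $Z_i$.*

*Proof.* We may assume that the $M_i$ are $\Gamma$-invariant and have covolume 1. Let $d$ bound their ranks. As $\mathbf G$ is unirational, there is a dominant real rational map $\omega$ from an affine space to $\mathbf G$ with $\omega(0)=1$. Choose a ball $\mathfrak B$ around $0$ such that $\omega$ is regular on $3^d\mathfrak B$.

Fix $(Z,M)=(Z_i,M_i)$. For a subspace $Y\subset Z$ put
$$\psi_Y(s):=\operatorname{covol}\bigl(\omega(s)(M\cap Y)\bigr),\qquad \delta(Y):=\log\max_{\mathfrak B}\psi_Y .$$
There is a constant $\kappa>0$, independent of the norm, such that
$$\delta(Y+Y')+\delta(Y\cap Y')\le\delta(Y)+\delta(Y')+\kappa,\qquad \delta(\gamma Y)\le\delta(Y)+\kappa \tag{1}$$
for $\gamma$ in a finite generating set of $\Gamma$.

For the first inequality, note that $\psi_{Y+Y'}\psi_{Y\cap Y'}\le\psi_Y\psi_{Y'}$. Moreover the maximum norm on polynomials of bounded degree is multiplicative up to constants. For the second, use that $\omega(\mathfrak B)$ is Zariski dense. On each exterior power of $Z_{\mathbb R}$, the operator $\omega(s)\gamma$ is therefore a combination, with bounded coefficients, of finitely many fixed operators $\omega(s')$ with $s'\in\mathfrak B$.

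Let $\mu(j)$ be the minimum of $\delta$ on subspaces of dimension $j$, and form the lower convex hull of the points $(j,\mu(j))$. It joins $(0,0)$ to $(\dim Z,0)$. Suppose its slope jumps by more than $2\kappa$ at $j$, and let $Y$ attain $\mu(j)$. If $\gamma Y\ne Y$ for a generator $\gamma$, then (1) gives
$$\mu(j+a)+\mu(j-a)\le2\mu(j)+2\kappa$$
for some $a\ge1$, which is impossible. So $Y$ is a submodule.

Take $Y$ at the last such jump, or $Y=0$ if there is none. All later slopes are at least $-2\kappa d$, and $\psi_Y$ is constant. Hence Theorem 2.3 applies to the image of $M$ in $Z/Y$, with the quotient norm multiplied by $e^{2\kappa d}$. A generator of $Z$ has non-zero image in $Z/Y$. For small $\eta$ the $t$ exceptional sets do not cover $\mathfrak B$, and we take $g=\omega(s)$ with $s$ outside them. ∎

Finally, for $y\in\operatorname{int}C^*$ put $\Delta_y:=\{x\in C\mid y(x)\le1\}$. By John's theorem there is a Euclidean norm $|\cdot|_y$ whose unit ball agrees with $\operatorname{conv}(\Delta_y\cup-\Delta_y)$ up to a factor depending only on $\dim V$. Then
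$$|x|_y\asymp y(x)\ \text{ on } C,\qquad \Delta_y\text{ contains a ball of radius}\gg1. \tag{2}$$
The second claim holds because $\Delta_y$ contains a translate of $(\Delta_y-\Delta_y)/(\dim V+1)$. For $g\in G$ we may take $|x|_{y\circ g}=|gx|_y$.

## 3 Semialgebraic Cones

In Sections 3.1 and 3.2 we assume that $H/\Gamma$ is finite.

### 3.1 Minimal Faces

A *face* of $S$ is a non-empty subset $T$ such that, for $x,x'\in S$, we have $x+x'\in T$ if and only if $x,x'\in T$. Let $W_T$ be its $\mathbb Q$-span, $\Gamma_T$ its stabilizer in $\Gamma$, and $F_T:=C\cap W_{T,\mathbb R}$. Then $T=F_T\cap L$, and its Hilbert basis is $H\cap T$.

Each $x\in S$ is interior to exactly one $F_T$, namely for
$$T=\{x'\in S\mid x'\le Nx\text{ for some }N\}.$$
Consequently the elements of $H$ interior to $F_T$ form finitely many $\Gamma_T$-orbits. A non-zero face is *minimal* if all its non-zero elements are interior to $F_T$. A minimal face is determined by any element of $H$ in it, so there are finitely many minimal faces modulo $\Gamma$.

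**Lemma 3.1.**

1. *Every element of $S$ has a positive multiple that is a sum of elements of minimal faces.*
2. *If $T$ is minimal, then $\Gamma_T$ acts irreducibly on $W_T$ and cocompactly on $\operatorname{int}F_T/\mathbb R_{>0}$.*

*Proof.* Let $T$ be a non-zero face, $F:=F_T$ and $T':=T\cap\partial F$.

Suppose first that some sum $z$ of elements of $T'$ is interior to $F$. Since $H\cap T$ generates $F$ as a closed convex cone, every extreme ray $\xi$ of $F$ is a limit of rays through points $h_n\in H\cap T$. We may assume that the $h_n$ all lie in $T'$ or all lie in one interior $\Gamma_T$-orbit. In the second case, Lemma 2.2 shows that $\xi$ is also a limit of rays through $\Gamma_Tz$. So the convex cone generated by $T'$ is dense in $F$ and contains $\operatorname{int}F$. Every element of $T$ therefore has a multiple that is a sum of elements of faces of smaller dimension.

Otherwise $T'$ is itself a face. Let $W'\subsetneq W_T$ be any $\Gamma_T$-invariant subspace containing $T'$, for instance $W_{T'}$. We show that $W'=0$.

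Every interior element of $T$ has the form $h+s$, with $h\in H$ interior and $s\in T$. It is then the midpoint of $h$ and $h+2s$. Hence the extreme points of $\operatorname{conv}(L\cap\operatorname{int}F)$ lie in $H$, and Theorem 2.1 gives $\operatorname{int}F\subset\Gamma_T\Pi$. Here $\Pi$ is generated by finitely many interior lattice points $p_i$ and by points of $T'$.

Assume $W'\ne0$. Choose an interior lattice point $x\notin W'$ and a vector $w\in W'$ such that $x+tw$ reaches $\partial F$ at some $t_0>0$. For $0\le t<t_0$ write
$$x+tw=\gamma_t\Bigl(\sum_i\alpha_i(t)p_i+w_t\Bigr),\qquad \gamma_t\in\Gamma_T,\quad \alpha_i(t)\ge0,\quad w_t\in F\cap W'_{\mathbb R}.$$
The characteristic function of $F$ satisfies $\varphi(x+tw)\le\alpha_i(t)^{-\dim W_T}\varphi(p_i)$. So $\alpha_i(t)\to0$ as $t\to t_0$. Then $\gamma_t^{-1}x$ tends to $0$ modulo $W'$, although it is a non-zero point of a lattice in $W_T/W'$. This contradiction shows that $W'=0$.

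In particular $T$ is minimal, and (1) follows by induction on the dimension. For minimal $T$ we have proved irreducibility. Cocompactness holds because $\Pi\setminus\{0\}\subset\operatorname{int}F$. ∎

**Lemma 3.2.** *Let $T$ be a minimal face, $U$ the module generated by $W:=W_T$, and $K:=C\cap U_{\mathbb R}$.*

1. *The stabilizer $\mathbf P$ of $W$ in $\mathbf G$ is parabolic, $\mathbf G$ is reductive, and $U$ is irreducible. The closure of $\mathbb R_{>0}G$ in $\operatorname{End}(U_{\mathbb R})$ contains a rational projection $\pi_T$ onto $W$.*
2. *$C$ is the direct sum of its intersections with the isotypic components of $V$, and $S\cap U$ is a face of $S$.*
3. *For every non-zero $x\in T$, the orbit $Gx$ generates $K$ as a closed convex cone.*

*Proof.* (1) The group $G_{\mathbb Q}$ permutes the spans of the minimal faces, so $G_{\mathbb Q}W$ is a finite union of $\Gamma$-orbits. For infinitely many primes $p$, the group $\mathbf G$ has a Borel subgroup $\mathbf B$ that is split over $\mathbb Q_p$. For almost all $p$, the group $G_{\mathbb Q}$ is dense in $\mathbf G(\mathbb Q_p)$ by weak approximation [PR, Thm. 7.7]. Fix a prime with both properties.

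As $\Gamma$ has compact closure in $\mathbf G(\mathbb Q_p)$, the orbit $\mathbf G(\mathbb Q_p)W$ in the Grassmannian is compact. It contains a fixed point of $\mathbf B$: ascend a normal series with quotients $\mathbb G_a$ or $\mathbb G_m$, and at each step let the parameter tend to infinity. Thus $\mathbf P$ is parabolic.

By Lemma 3.1, $W$ is irreducible under $\mathbf P$. So the unipotent radical $\mathbf N$ of $\mathbf P$ fixes $W$ pointwise. The unipotent radical of $\mathbf G$ lies in $\mathbf N$, and the minimal faces span $V$. Hence $\mathbf G$ is reductive.

Let $\mathfrak n^-$ be the nilradical of an opposite parabolic. We have $U=W+\mathfrak n^-U$ and $U=U^{\mathbf N}\oplus\mathfrak n^-U$, so $W=U^{\mathbf N}$. Every non-zero submodule of $U$ has a non-zero $\mathbf N$-fixed vector and therefore contains $W$. So $U$ is irreducible.

Let $\lambda$ be a rational cocharacter defining $\mathbf P$, and let $a$ be its largest weight on $U$. The corresponding weight space is $\mathbf P$-invariant and fixed by $\mathbf N$, so it equals $W$. Put $\pi_T:=\lim_{t\to\infty}t^{-a}\lambda(t)$.

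(2) The projection onto an isotypic component fixes or kills each minimal face. By Lemma 3.1 it preserves $C$, which gives the direct sum.

Now let $x,x'\in S$ with $x+x'\in U$. Then $x$ and $x'$ lie in the isotypic component $V_U$ of $U$. The limit $\pi_T$ exists on $V_U$ and preserves its intersection with $C$. For $g\in G_{\mathbb Q}$ we have $\pi_Tgx+\pi_Tgx'\in W$. As $T$ is a face, this gives $\pi_Tgx\in W$. So $\pi_T$ kills the submodule of $V_U/U$ generated by $x$. That submodule is a sum of copies of $U$, hence zero. Thus $x\in U$, and then $x'\in U$.

(3) Let $T'\subset U$ be any minimal face. For a suitable $g\in G_{\mathbb Q}$, the rational point $\pi_{T'}gx\in F_{T'}$ is non-zero, hence interior. By Lemmas 3.1(2) and 2.2, its $\Gamma_{T'}$-orbit generates $F_{T'}$. By (2) and Lemma 3.1(1), these cones generate $K$. ∎

### 3.2 The Irreducible Case

**Proposition 3.3.** *If $V$ is an irreducible module, then $C$ is rational symmetric and $\mathbb R_{>0}G$ is transitive on its interior.*

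*Proof.* Call $r=(r_1,\dots,r_w)\in V^w$ a *frame* if its entries lie in a minimal face $T$ and form a basis of $W_T$. By Lemma 3.1 and the finiteness of $H/\Gamma$, there are a finite set $\mathcal F$ of frames and a number $N$ with the following property. For each non-zero $x\in S$ there are $r\in\mathcal F$ and $\gamma\in\Gamma$ such that $\gamma r_i\le Nx$ for all $i$.

Let $X_r$ be the Zariski closure of $\mathbf Gr$. We claim that the linearly independent tuples in $X_r$ are exactly those of $\mathbf Gr$. Since $\mathbf P$ is parabolic, the bases of the spaces $gW_T$ form a closed subset of the variety of independent tuples. The $\mathbf G$-orbits in this subset are permuted transitively by $\mathrm{GL}_w$. So they have equal dimension and are closed, which proves the claim.

It follows that $Gr$ is one of the finitely many connected components of the set of independent real tuples in $X_r$. By Lemma 3.2(3), the variety $X_r$ thus determines $C$ up to finitely many choices.

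Choose $d$ such that each $X_r$, $r\in\mathcal F$, is defined by equations of degree at most $d$. Put $\iota(v):=(1,v,\dots,v^{\otimes d})$, and let $Z_r$ be the module generated by $\iota(r)$. It inherits a lattice from $L$, and a norm from every Euclidean norm on $V_{\mathbb R}$. It determines $X_r$, which is the preimage of $Z_r\otimes\mathbb C$ under $\iota$.

Let $y\in\operatorname{int}C^*$, scaled so that $L$ has covolume $\asymp1$ for $|\cdot|_y$. Apply Lemma 2.4 to $V$ and the $Z_r$, and replace $y$ by $y\circ g$. All non-zero vectors of $L$ now have length $\gg1$. So there is an $a\in\mathrm{GL}(L)$ with $|ax|_y\asymp|x|$, where $|\cdot|$ is a fixed norm.

By (2), $S$ has a non-zero element of bounded length. Hence $|\iota(\gamma r)|_y\ll1$ for some $r\in\mathcal F$ and $\gamma\in\Gamma$. This vector generates $Z_r$, so our choice of $g$ shows that the lattice of $Z_r$ has bounded covolume.

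Thus $a^{-1}Z_r$ is a rational subspace of bounded covolume for the fixed norm. There are only finitely many such subspaces, and so only finitely many possibilities for $a^{-1}X_r$ and for $a^{-1}C$. Therefore $a=\gamma a'$ with $\gamma\in\Gamma$ and $a'$ in a fixed finite set. Then $y(\gamma x)\asymp|x|$ on $C$, so $y\circ\gamma$ lies in a fixed compact subset of $\operatorname{int}C^*$.

We have shown that the proper action of $G$ on the contractible manifold $\operatorname{int}C^*/\mathbb R_{>0}$ is cocompact. By Abels' global slice theorem [Ab], this manifold has the form $G\times_{G_0}\Sigma$, with $G_0$ a maximal compact subgroup and $\Sigma$ a submanifold. Here $\Sigma$ is compact, contractible and without boundary, so it is a point. Hence $\mathbb R_{>0}G$ is transitive on $\operatorname{int}C^*$.

Since $\mathbf G$ is reductive, there is a scalar product for which $G$ is closed under adjoints [Mo]. For any scalar product, the interiors of $C$ and $C^*$ meet. So $\operatorname{int}C^*$ is an open orbit inside $\operatorname{int}C$, and it is closed there by properness. Thus $C=C^*$, and $C$ is symmetric.

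Choose a rational point $x_0\in\operatorname{int}C$. Let $\mathfrak k$ be its stabilizer in the Lie algebra of $\mathbb R_{>0}G$, and let $\mathfrak p$ be the orthogonal complement of $\mathfrak k$ for the trace form. Both are defined over $\mathbb Q$. The Jordan product with unit $x_0$ is given by $(Ax_0)\circ x=Ax$ for $A\in\mathfrak p$ [FK, Thm. III.3.1], so it is defined over $\mathbb Q$ as well. ∎

**Proposition 3.4.** *Let $C$ be indecomposable. Then $V=U\otimes_kk^m$, where $U$ is an irreducible module and $k=\operatorname{End}_{\mathbf G}(U)$ is a totally real field. Moreover*
$$C=\sum_{e\in E}K\otimes e,$$
*where $K\subset U_{\mathbb R}$ is a $G$-invariant, indecomposable, rational symmetric cone and $E$ is a finite spanning subset of $k^m$. The cone $K$ is the direct sum of its intersections $K_\sigma$ with the eigenspaces $U_\sigma$ belonging to the embeddings $\sigma:k\to\mathbb R$. Finally:*

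- **(E.1)** *The elements of $E$ are pairwise non-proportional, and none is a combination of others with totally positive coefficients.*
- **(E.2)** *There is a lattice $M\subset U$ with $S\subset\sum_{e\in E}(K\cap M)\otimes e$.*

*Proof.* By Lemma 3.2, $V$ is isotypic. The minimal faces give finitely many pairs $(U,K)$ as in that lemma, and $C$ is the sum of these cones $K$. Each $K$ is finitely generated up to symmetry, because $S\cap U$ is a face. The group attached to $K$ contains the image of $\mathbf G$, so it acts irreducibly. Hence $K$ is indecomposable, and it is rational symmetric by Proposition 3.3.

Fix $T$, $U$ and $K$. Let $\xi$ span an extreme ray of $F_T$. Composing $\pi_T$ with a map from Lemma 2.2, we obtain a map $\pi_\xi$ with image $\mathbb R\xi$ in the closure of $\mathbb R_{>0}G$. It commutes with the division algebra $k$, so $\xi$ is a common eigenvector of $k$. The $G$-translates of these vectors generate $K$. So $k$ is a totally real field and $K=\bigoplus K_\sigma$. The $U_\sigma$ are irreducible under $G$, since the commutant of $G$ on the semisimple space $U_{\mathbb R}$ is $k\otimes\mathbb R$.

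Let $(U',K')$ be another of our pairs, and identify $U'$ with $U$. Fix $\sigma$ and one $\xi\in U_\sigma$ as above. We have $0\ne\pi_\xi K'\subset K'$. After changing the sign of $K'_\sigma$ if necessary, this gives $\xi\in K'_\sigma$.

For any other such $\xi'\in U_\sigma$ there is a $g\in G$ with $\pi_{\xi'}g\xi\ne0$. This vector lies in both $K_\sigma$ and $K'_\sigma$, so $\xi'\in K'_\sigma$. Thus $K_\sigma\subset K'_\sigma$, and equality follows by symmetry. The sign changes can be realized by an element of $k^\times$. Hence every pair has the form $(U\otimes e,K\otimes e)$, and we choose one $e$ for each.

Property (E.1) holds because each $S\cap(U\otimes e)$ is a face. For (E.2), use Lemma 3.1 to write representatives of $H/\Gamma$ as $\sum a_e\otimes e$ with $a_e\in K\cap U$. Then take a $\Gamma$-invariant lattice $M$ containing all these $a_e$. ∎

### 3.3 Perfect Points

In this subsection $C=\sum_{e\in E}K\otimes e$ is any cone of the form described in Proposition 3.4 that satisfies (E.1) and (E.2). The letters $G$ and $\Gamma$ now denote the groups attached to $K$. They commute with $k$ and so act on $V$. We shrink $\Gamma$ to a subgroup of finite index preserving $L$ and $M$.

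We identify $U_{\mathbb R}$ with its dual by the trace form $\langle\cdot,\cdot\rangle$. Let $\ell$ be the rank of the Jordan algebra and $Q$ its quadratic representation. For $p\in\operatorname{int}K$ put
$$\nu(p):=(\det p)^{1/\ell},\qquad |a|_p:=\langle Q(p)a,a\rangle^{1/2}.$$
Then $|a|_p\asymp\langle a,p\rangle$ for $a\in K$. The simple factors of $U_{\mathbb R}$ are Galois conjugate, so the covolume of $M$ for $|\cdot|_p$ is a constant multiple of $\nu(p)^{\dim U}$.

The hypersurface $\mathfrak X:=\{\nu=1\}$ is a simply connected symmetric space of non-positive curvature and of dimension $\dim U-1$. For $c>0$, the set of $p\in\mathfrak X$ for which $M$ has no non-zero vector shorter than $c$ is compact modulo $\Gamma$. This is Mahler's criterion for the reductive group $G$ [Bo, §8].

For $y\in V_{\mathbb R}^*$ define $y_e\in U_{\mathbb R}$ by $\langle a,y_e\rangle=y(a\otimes e)$. If $B\subset E$ is a basis of $k^m$, the $y_b$ with $b\in B$ are free coordinates of $y$. Writing $e=\sum_{b\in B}c_{eb}b$, we have $y_e=\sum c_{eb}y_b$. We say that $e$ *involves* $b$ if $c_{eb}\ne0$.

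**Definition 3.5.** Let $\mathcal R$ be the closed convex set of all $y$ such that $y_e\in\operatorname{int}K$ and $\nu(y_e)\ge1$ for every $e\in E$. We call $e$ *minimal* for $y\in\mathcal R$ if $\nu(y_e)=1$. We call $y$ *perfect* if its minimal vectors contain a basis $B$ of $k^m$.

**Lemma 3.6.** *For each $t\ge1$ there is a number $\rho(t)$ with the following property. Let $y$ be perfect with a basis $B$ of minimal vectors, and let $\nu(y_e)\le t$. Then $\operatorname{dist}(y_b,y_{b'})\le\rho(t)$ in $\mathfrak X$ whenever $e$ involves both $b$ and $b'$.*

*Proof.* Apply Lemma 2.4 to copies of $U$ with the norms $|\cdot|_{y_f}$, $f\in E$. After translating $y$ by an element of $G$ we have
$$|a|_{y_f}\gg\nu(y_f)\qquad\text{for all } f\in E \text{ and } 0\ne a\in M. \tag{3}$$
By (E.2) and (3), the number of points of $S$ in $R\Delta_y$ is bounded in terms of $R$.

For $b\in B$, the lattice $M$ has a basis that is bounded for $|\cdot|_{y_b}$. Writing $a$ as a difference of two elements of $K$ of no greater norm gives $|a\otimes b|_y\ll|a|_{y_b}$. So $L$ has a fundamental domain of bounded diameter for $|\cdot|_y$. By (2), there is a fixed $R$ for which $R\Delta_y=\Delta_y+(R-1)\Delta_y$ contains $\gg\operatorname{vol}\Delta_y$ lattice points. Therefore $\operatorname{vol}\Delta_y\ll1$.

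The unit ball of $|\cdot|_y$ thus has bounded volume. It contains a fixed multiple of the product of the unit balls of the $|\cdot|_{y_b}$, and that product has constant volume. Hence
$$\Bigl|\sum_{b\in B}a_b\otimes b\Bigr|_y\asymp\max_{b\in B}|a_b|_{y_b}.$$
If $e$ involves $b$, then for all $a\in K$ we obtain
$$\langle a,y_e\rangle\asymp|a\otimes e|_y\gg|c_{eb}a|_{y_b}\asymp\langle a,y_b\rangle .$$
So $y_b\le Ny_e$ for a constant $N$. As $\nu(y_b)=1$ and $\nu(y_e)\le t$, the point $y_b$ lies at bounded distance from $y_e/\nu(y_e)$. The same holds for $y_{b'}$. ∎

For $\Lambda\ge1$, let $C_\Lambda$ be the set of all sums $\sum t_ea_e\otimes e$ such that $t_e\ge0$, $a_e\in K$, $\operatorname{tr}a_e=1$ and $a_e\le\Lambda a_{e'}$ for all $e,e'\in E$.

**Lemma 3.7.** *If $m\ge2$ and $\dim U\ge2$, then $C_\Lambda$ is not dense in $C$.*

*Proof.* The set $C_\Lambda$ is closed, because $C$ contains no line. Choose orthogonal primitive idempotents $\xi\in U_\sigma$ and $\xi'\in U_{\sigma'}$. The sets $\sigma E$ and $\sigma'E$ generate pointed cones that span $\mathbb R^m$. So there are $e\ne e'$ such that $\sigma e$ and $\sigma'e'$ span extreme rays of the respective cones. Suppose that
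$$\xi\otimes e+\xi'\otimes e'=\sum_f t_fa_f\otimes f\in C_\Lambda .$$
Pairing with $\xi$ gives $\sigma e=\sum t_f\langle a_f,\xi\rangle\,\sigma f$. Hence $t_e\langle a_e,\xi\rangle>0$ and $t_{e'}\langle a_{e'},\xi\rangle=0$. Pairing with $\xi'$ gives $t_{e'}>0$. This contradicts $a_e\le\Lambda a_{e'}$. ∎

**Proposition 3.8.** *If $\dim U\ge3$, then $E$ is linearly independent.*

*Proof.* We use induction on $m$. The case $m=1$ is part of (E.1), so let $m\ge2$.

*Step 1: there are perfect points with distant coordinates.* For $x\in\operatorname{int}C$, the function $y\mapsto y(x)$ attains its minimum on $\mathcal R$ at an extreme point $y$. This point is perfect. Otherwise we could move it in two opposite directions without changing $y_e$ for any minimal $e$. The Lagrange conditions for the concave constraints $\log\det y_e\ge0$ read
$$x=\sum_{e\text{ minimal}}t_e\,y_e^{-1}\otimes e,\qquad t_e\ge0 .$$
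Any two minimal vectors lie in a common basis of minimal vectors. If the sets $\{y_b\mid b\in B\}$ had bounded diameter for all perfect $y$ and all such bases $B$, we would get $\operatorname{int}C\subset C_\Lambda$ for some $\Lambda$. Lemma 3.7 excludes this.

So there are a sequence of perfect points $y^{(n)}$ with a common basis $B$ of minimal vectors, and a partition of $B$ into at least two classes $B_\alpha$, with the following property. The distance from $y^{(n)}_b$ to $y^{(n)}_{b'}$ stays bounded if $b$ and $b'$ are in the same class, and tends to infinity otherwise.

*Step 2: every $e\in E\setminus B$ involves two classes.* Put $E_\alpha:=E\cap\langle B_\alpha\rangle_k$. By Lemma 3.6, $\nu(y^{(n)}_e)\to\infty$ for every $e$ outside the union of the sets $E_\alpha$.

Fix $\alpha$. Translating by elements of $G$, we may assume that (3) holds for all $y^{(n)}$. Translating further by elements of $\Gamma$, we may assume that the $y_b^{(n)}$ with $b\in B_\alpha$ stay in a compact set.

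Let $x$ be a lattice point of $C_\alpha:=\sum_{e\in E_\alpha}K\otimes e$, and write $x=\sum_{e\in E}a_e\otimes e$ as in (E.2). The numbers $\langle a_e,y_e^{(n)}\rangle\le y^{(n)}(x)$ are bounded. By (3), $a_e=0$ whenever $\nu(y_e^{(n)})\to\infty$. Projecting onto $U\otimes\langle B_\alpha\rangle_k$ now gives $x=\sum_{e\in E_\alpha}a_e\otimes e$. So $C_\alpha$ satisfies (E.1) and (E.2), and $E_\alpha=B_\alpha$ by induction.

*Step 3: moving one coordinate.* Fix $b\in B_\alpha$, and put $y:=y^{(n)}$ for a large $n$. For each $\beta\ne\alpha$ choose a closed ball $D_\beta\subset\mathfrak X$ containing the $\rho(1)$-neighbourhood of $\{y_{b'}\mid b'\in B_\beta\}$. The radii can be bounded independently of $n$. So we may assume that the balls are disjoint and contain no $y_{b'}$ with $b'\in B_\alpha$. Their complement $O$ is connected, since $\dim\mathfrak X\ge2$.

For $p\in O$, let $y(p)$ arise from $y$ by replacing the coordinate $y_b$ with $p$. By Step 2, every $e\notin B$ involves two elements of $B$ whose coordinates in $y(p)$ are more than $\rho(1)$ apart. If $y(p)\in\mathcal R$, then $y(p)$ is perfect, and Lemma 3.6 gives $\nu(y(p)_e)>1$ for all $e\notin B$. Hence the set $\{p\in O\mid y(p)\in\mathcal R\}$ is open. It is also closed in $O$ and contains $y_b$, so it is all of $O$.

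Let $\xi\in U_\sigma$ be a primitive idempotent, and put $p_t:=t^{\ell-1}\xi+t^{-1}(1-\xi)$. For large $t$ we have $p_t\in O$, and therefore
$$y(p_t)_e=y_e+c_{eb}(p_t-y_b)\in K .$$
Letting $t\to\infty$ gives $\sigma(c_{eb})\ge0$. This holds for all $b$ and $\sigma$, so every non-zero $c_{eb}$ is totally positive. By (E.1), $E=B$. ∎

### 3.4 Real Quadratic Fields

If $\dim U=2$, then $\mathfrak X$ is a line and the set $O$ above is disconnected. This case does produce new cones.

Let $k$ be a real quadratic field and $V$ a $k$-vector space. The two embeddings of $k$ give a decomposition $V_{\mathbb R}=V^{(1)}\oplus V^{(2)}$, and we write $x=x^{(1)}+x^{(2)}$. We call $C$ *$k$-polyhedral* if $C=P_1\oplus P_2$, where $P_j$ is generated by finitely many vectors $x^{(j)}$ with $x\in V$. Each face $F$ of $P_j$, including $0$ and $P_j$, then spans $W(F)^{(j)}$ for a unique $k$-subspace $W(F)\subset V$.

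Consider the following conditions, required for all faces $F_1$ of $P_1$ and $F_2$ of $P_2$, with $W_j:=W(F_j)$.

- **(F.1)** $W_1\cap W_2$ is spanned by its points in $C$.
- **(F.2)** If $W_1\cap W_2=0$, then $L\cap(W_1\oplus W_2)=(L\cap W_1)\oplus(L\cap W_2)$.

Suppose more generally that $C$ is a rational direct summand of a cone $\tilde C=C\oplus C'$ with lattice $\tilde L$. Put $\tilde S:=\tilde C\cap\tilde L$ and $L:=\tilde L\cap V$. The second condition then takes the following form.

- **(F.2′)** If $W_1\cap W_2=0$, then every element of $\tilde S$ with $V$-component $z_1+z_2$, where $z_j\in C\cap W_j$, is a sum of two elements of $\tilde S$ with $V$-components $z_1$ and $z_2$.

If $C'=0$ and (F.1) holds, then (F.2′) is equivalent to (F.2). Indeed, $C\cap W_j$ spans $W_j$. So any point of $L\cap(W_1\oplus W_2)$ can be moved into $(C\cap W_1)+(C\cap W_2)$ by adding elements of $L\cap W_1$ and $L\cap W_2$.

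Fix a unit $\varepsilon\in k$ with conjugates $\theta>1$ and $\theta^{-1}$ such that $\varepsilon\oplus1$ preserves $\tilde L$.

**Lemma 3.9.** *The $V$-components of the Hilbert basis of $\tilde C$ form finitely many $\langle\varepsilon\rangle$-orbits if and only if (F.1) and (F.2′) hold.*

*Proof.* Suppose that the non-zero components are the $\varepsilon^na$, with $n\in\mathbb Z$ and $a$ in a finite set. Consider a sum $z$ of such terms for which $z^{(j)}$ lies within $O(\theta^{-N})$ of $W_j^{(j)}$ for $j=1,2$. Apply a linear form that is non-negative on $P_j$ and vanishes there exactly on $F_j$. This shows that each term satisfies
$$a\notin W_1\ \Rightarrow\ n\le-N+O(1),\qquad a\notin W_2\ \Rightarrow\ n\ge N-O(1). \tag{4}$$

To prove (F.2′), let $x\in\tilde S$ be as in that condition. Let $\tau$ act as $\varepsilon^N$ on $W_1$, as $\varepsilon^{-N}$ on $W_2$, and trivially on the span of $C'$. For sufficiently divisible $N$ it preserves the lattice points of the sum of these spaces. Decompose $\tau x\in\tilde S$ in the Hilbert basis. For large $N$, (4) shows that each summand has its $V$-component in $W_1$ or in $W_2$. Applying $\tau^{-1}$ and grouping the summands gives (F.2′).

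To prove (F.1), put $W:=W_1\cap W_2$. Since $S$ is a face of $\tilde S$, its Hilbert basis is finite modulo $\varepsilon$. So $P_j$ is generated by finitely many vectors $s^{(j)}$ with $s\in S$. Hence there are $u_j\in S\cap W_j$ with $u_j^{(j)}$ in the relative interior of $F_j$.

Take any finite set of vectors $w\in L\cap W$. For large $N$, all the points
$$z=\varepsilon^Nu_1+\varepsilon^{-N}u_2+w$$
lie in $S$ and have length $O(\theta^N)$. Decompose them in the Hilbert basis. By (4), each term outside $W$ has length $\gg\theta^N$. As $C$ is pointed, there are $O(1)$ such terms, each with $n=\pm N+O(1)$. For given $N$, their sum therefore takes $O(1)$ values. So the vectors $w$ fall into $O(1)$ classes modulo the span of $S\cap W$. The bound does not depend on the chosen finite set, so this span is $W$.

Conversely, assume (F.1) and (F.2′). Let $z\ne0$ be the $V$-component of an element $x$ of the Hilbert basis. It lies in a fixed $\varepsilon$-invariant lattice, so it suffices to bound $|z^{(1)}|\,|z^{(2)}|$.

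Define $P_j$ by finitely many linear inequalities $f\ge0$, and let $\Lambda$ be large. If the product is large enough, we can multiply $z$ by a power of $\varepsilon$ so that $|z^{(j)}|\ge\Lambda$ for both $j$ and no value $f(z^{(j)})$ lies in $[1/\Lambda,\Lambda]$. This is possible because each $f$ excludes only boundedly many exponents.

Let $F_j$ be the face of $P_j$ on which the forms with small values vanish. Then $z^{(j)}$ lies within $O(1/\Lambda)$ of $F_j$.

If $W_1\cap W_2\ne0$, then (F.1) provides a non-zero $s\in S\cap W_1\cap W_2$ that depends only on the two faces. For large $\Lambda$ we have $z-s\in C\setminus\{0\}$. So $x$ is decomposable, a contradiction.

Hence $W_1\cap W_2=0$. The lattice point $z$ lies within $O(1/\Lambda)$ of the real span of $W_1\oplus W_2$, so $z=z_1+z_2$ with $z_j\in W_j$. The vectors $z_2^{(1)}$ and $z_1^{(2)}$ have length $O(1/\Lambda)$. Consequently $z_j\ne0$ and $z_j^{(j)}\in F_j$. Moreover $z_2^{(1)}$ lies in the pointed polyhedral cone
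$$\Sigma:=\bigl(P_1+W_1^{(1)}\bigr)\cap W_2^{(1)} .$$
Each extreme ray of $\Sigma$ spans a line $(W(F)\cap W_2)^{(1)}$, where $F\supset F_1$ is a face of $P_1$. By (F.1) this line contains a non-zero point of $P_1$. That point lies in $\Sigma$, so it spans the ray. Thus $\Sigma\subset P_1$ and $z_2\in C$. In the same way $z_1\in C$. Now (F.2′) decomposes $x$, again a contradiction. ∎

### 3.5 The Classification

**Theorem 3.10.** *An indecomposable semialgebraic cone is finitely generated up to symmetry if and only if it is*

- **(a)** *rational polyhedral, or*
- **(b)** *rational symmetric, or*
- **(c)** *$k$-polyhedral for a real quadratic field $k$, with properties (F.1) and (F.2).*

*A direct sum $C=\bigoplus C_i$ of indecomposable semialgebraic cones, with $V=\bigoplus V_i$, is finitely generated up to symmetry if and only if both of the following hold. Each $(C_i,L\cap V_i)$ is of one of these types, and (F.2′) holds for each summand that is neither of type (a) nor of type (b).*

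*Proof.* Let $C$ be indecomposable and finitely generated up to symmetry, and apply Proposition 3.4.

If $\dim U=1$, then $G$ is trivial and $H$ is finite, which gives (a).

If $\dim U\ge3$, then $C=\bigoplus_{e\in E}K\otimes e$ by Proposition 3.8. So $m=1$, which gives (b).

If $\dim U=2$, the connected group $G$ fixes both extreme rays of $K$, so its commutant has dimension 2. Thus $k$ is real quadratic, $U\cong k$, and $C$ is $k$-polyhedral. Furthermore $\Gamma$ is an infinite cyclic group of units of $k$. Lemma 3.9 gives (c).

Now let $C=\bigoplus C_i$ be finitely generated up to symmetry. The connected group $G$ preserves each $C_i$, and $S\cap V_i$ is a face of $S$. So each $C_i$ is finitely generated up to symmetry. If it is not of type (a) or (b), we have just seen that $\langle\varepsilon\rangle$ has finite index in $\operatorname{Aut}(C_i,L\cap V_i)$. The $V_i$-components of $H$ are then finite modulo $\varepsilon$, and Lemma 3.9 gives (F.2′).

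For the converse, note that a subgroup of finite index in $\prod_i\operatorname{Aut}(C_i,L\cap V_i)$ preserves $L$. So it suffices to show that, for each $i$, the $V_i$-components $x_i$ of the elements $x\in H$ lie in finitely many orbits of $\operatorname{Aut}(C_i,L\cap V_i)$.

If $C_i$ is of type (a) or (b), it is of polyhedral type. Then $x_i=\gamma\sum\alpha_jp_j$, where $\gamma\in\operatorname{Aut}(C_i,L\cap V_i)$, $\alpha_j\ge0$, and the $p_j\in S\cap V_i$ are fixed generators of $\Pi$. If some $\alpha_j>1$, then $x-\gamma p_j\in S\setminus\{0\}$, which is impossible. So $\gamma^{-1}x_i$ is bounded. It also has bounded denominator, which leaves finitely many possibilities. For the remaining summands the claim is Lemma 3.9. ∎

**Corollary 3.11.** *A semialgebraic cone is of polyhedral type if and only if it is the direct sum, over $\mathbb Q$, of a rational polyhedral cone and a rational symmetric cone. Either summand may be zero.*

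*Proof.* Sufficiency is Ash's theorem. Conversely, a cone of polyhedral type is finitely generated up to symmetry, by Gordan's lemma for $\Pi$. Suppose it has an indecomposable summand $C_i$ that is not of type (a) or (b). For this summand, $\dim U=2$ and $m\ge2$.

Projecting to $V_i$, we find a rational polyhedral cone $\Pi_i\subset C_i$ with $\operatorname{int}C_i\subset\langle\varepsilon\rangle\Pi_i$. By (E.2), the generators of $\Pi_i$ are sums of vectors $a\otimes e$ with $a\in K$ rational. Every non-zero such $a$ is interior to $K$. Hence $\Pi_i\subset(C_i)_\Lambda$ for some $\Lambda$, and so $\langle\varepsilon\rangle\Pi_i\subset(C_i)_{\Lambda^2}$. This contradicts Lemma 3.7. ∎

## 4 Examples

### 4.1 Simplicial Cones

The conjecture in [BDXZ] states that a simplicial cone is finitely generated up to symmetry only if its extreme rays are eigendirections of a rational matrix whose eigenvalues on the irrational rays are distinct. The following example refutes it, and can be checked without Theorem 3.10.

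**Example 4.1.** Let $k=\mathbb Q(\sqrt2)$, $\mathcal O=\mathbb Z[\sqrt2]$ and $L=\mathcal O^2$. Consider the simplicial cone
$$C=\bigl\{(s,b)\in k^2\otimes\mathbb R\ \bigm|\ s^{(1)}\ge0,\ \ b^{(1)}\ge0,\ \ s^{(2)}\ge0,\ \ b^{(2)}\le s^{(2)}\bigr\}\subset\mathbb R^4 .$$
Every $(s,b)\in S$ decomposes in $S$ as
$$(s,b)=\begin{cases}(s,0)+(0,b)&\text{if }b^{(2)}\le0,\\ (s,s)+(0,b-s)&\text{if }b^{(1)}\ge s^{(1)},\\ (b,b)+(s-b,0)&\text{otherwise.}\end{cases}$$
So $S$ is generated by its points on the three lines $k(1,0)$, $k(0,1)$ and $k(1,1)$. Each line meets $C$ in a quadrant, whose Hilbert basis is finite modulo the unit $3+2\sqrt2$. Hence $C$ is finitely generated up to symmetry.

All four extreme rays of $C$ are irrational. A rational matrix having them as eigendirections commutes with $k$ and preserves the three lines. It is therefore multiplication by an element of $k$, and has at most two distinct eigenvalues.

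The same observation shows that $C$ is indecomposable and not of type (a) or (b). By Corollary 3.11 it is not of polyhedral type. For the sublattice $\mathcal O\oplus2\mathcal O$, condition (F.2) fails with $W_1=k(0,1)$ and $W_2=k(1,1)$. So finite generation up to symmetry can be lost on passing to a sublattice of finite index. By Theorem 3.10, this can happen only when a summand is neither of type (a) nor of type (b).

### 4.2 Curved Cones

By Theorem 3.10, a semialgebraic cone that is not a direct sum of a polyhedral cone and a symmetric cone is not finitely generated up to symmetry for any lattice.

**Example 4.2.**

1. The light cone of a real quadratic form of signature $(1,n-1)$, with $n\ge3$, is finitely generated up to symmetry exactly when the form is a multiple of a rational one. The positive half follows from Ash's theorem and covers the standard Lorentz cones of all dimensions.
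2. The $\ell^p$-norm cones of dimension $n\ge3$, with $p>1$ rational and $p\ne2$, are never finitely generated up to symmetry. They are strictly convex but are not light cones. This includes the case $(n,p)=(4,4)$, which is not covered in [BDXZ].
3. The same holds for the copositive and completely positive cones of order at least 2. The extreme rays of the completely positive cone form a connected manifold with non-empty boundary. Those of an irreducible symmetric cone form a closed manifold.
4. The same holds for the cone of non-negative forms of even degree at least 4 in $s\ge2$ variables. The extreme rays of its dual form a connected manifold of dimension $s-1$. An irreducible symmetric cone with this property has dimension at most $s(s+1)/2$, which is less than the dimension of the space of forms.

**Remark 4.3.** Semialgebraicity cannot be omitted. In $\mathbb R^3$, the closed cone generated by the vectors $(1,j,j^2)$, $j\in\mathbb Z$, is of polyhedral type for the group induced by $j\mapsto j+1$. It has countably infinitely many extreme rays, so it is not a direct sum of a polyhedral cone and a symmetric cone.
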